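\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ol}{\overline}
\newcommand{\sig}{{\sigma}}
\newcommand{\Sig}{{\Sigma}}

\begin{document}

\title[A Charney--Davis inequality for $Z$-polynomials]
{A Charney--Davis inequality for $Z$-polynomials of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a convex polytope $P$ of dimension $n-1$, we write its $Z$-polynomial
as a sum of iterated integrals over chains of faces. The formula shows
that $Z_P(t)/(1+t)^n$ is real and at least $1$ on the unit circle away
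from $t=-1$. It also shows that the $\gamma$-polynomial of $Z_P$ has
positive leading coefficient and the same degree as the toric
$g$-polynomial of $P$. We deduce the middle case of Stanley's unimodality
conjecture, with a sharp bound, for the combinatorial antiprism of any
polytope. These spheres need not be polytopal.
\end{abstract}

\subjclass{52B05; 06A07, 14M25, 55N33}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $P$ be a convex polytope of dimension $n-1\ge 0$. A face $F$ of $P$
determines two polytopes, $F$ itself and the face $F^\diamond$ of the
dual polytope, and each has a toric $g$-polynomial. Proudfoot's
$Z$-polynomial \cite{Pr} combines them:
\[Z_P(t)=\sum_{\emptyset\le F\le P}t^{\dim F+1}g_F(1/t)\,g_{F^\diamond}(t)
=\sum_{i=0}^nZ_it^i.\]
Its coefficients are nonnegative, and $Z_i=Z_{n-i}$. For a simplex we get
$(1+t)^n$, and for a polygon with $m$ sides we get
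\[(1+t)^3+2(m-3)\,t(1+t).\]

Put $u=1+t$ and $v=-(1-t)^2$. The ratio $v/u^2$ is real and nonnegative
when $t\ne-1$ lies on the unit circle. In these variables the two
examples become
\begin{equation}\label{examples}
u^n\qquad\text{and}\qquad \tfrac12(m-1)\,u^3+\tfrac12(m-3)\,uv.
\end{equation}
The coefficients are nonnegative, and the degree in $v$ is the degree of
$g_P$.

\subsection{}
We show that both observations hold for every polytope. Let $\Phi(P)$ be
the number of complete flags of faces of $P$. Recall that
$\Phi(P)\ge n!$, with equality only for a simplex.

\begin{thm}\label{main}
Let $P$ be a convex polytope of dimension $n-1$, and let $s=\deg g_P$.
Then
\[Z_P(t)=\sum_{j=0}^sc_j\,u^{n-2j}v^j,\]
where all of $c_0,\dots,c_s$ are positive and $c_0\ge\Phi(P)/n!$.
\end{thm}

The $\gamma$-polynomial of $Z_P$ is defined by
\[Z_P(t)=(1+t)^n\,\gamma_P\bigl(t/(1+t)^2\bigr).\]
The theorem has the following consequences.

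\begin{cor}\label{consequences}
Let $P$ and $s$ be as above, and put $k=\lfloor n/2\rfloor$.
\begin{enumerate}
\item[(a)] If $|t|=1$ and $t\ne-1$, then $Z_P(t)/(1+t)^n$ is real and at
least $\Phi(P)/n!$. The only zero of $Z_P$ on the unit circle is $-1$,
and its multiplicity is $n-2s$.
\item[(b)] The polynomial $\gamma_P$ has degree $s$, and its leading
coefficient is positive.
\item[(c)] We have
\[Z_k-Z_{k-1}\ \ge\ \frac{\Phi(P)}{n!}
\left(\binom nk-\binom n{k-1}\right).\]
In particular the simplex is the only polytope of dimension $n-1$ which
minimizes $Z_k-Z_{k-1}$.
\item[(d)] If $n$ is even, then $Z_k>Z_i$ for all $i\ne k$.
\item[(e)] The join of $P$ with sufficiently many squares has a
$\gamma$-polynomial with nonnegative coefficients.
\end{enumerate}
\end{cor}

The Charney--Davis inequality \cite{CD} prescribes the sign of the
$h$-polynomial of a flag sphere at $-1$. Since $Z_P(-1)$ is always zero,
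the corresponding question here concerns the first nonzero derivative at
$-1$. Part (b) answers it.

\subsection{}\label{earlier work}
Ferroni and Riccardi \cite{FR} proved that $Z_P$ is the toric
$h$-polynomial of the poset of intervals in the face lattice of $P$. This
poset is the face lattice of a sphere, the combinatorial antiprism of
$P$. Broadie \cite{Bro} gave a metric condition on $P$ under which the
antiprism is a convex polytope. When it holds, Karu's hard Lefschetz
theorem \cite{Ka} shows that $Z_P$ is unimodal. But Dobbins \cite{Do}
found a polytope whose antiprism has no convex realization, so this
argument does not apply in general; see \cite[\S5]{FR}.

Stanley \cite{St1} conjectured that the toric $h$-polynomial of every
Gorenstein* lattice is unimodal. Corollary \ref{consequences}(c) proves
the middle inequality of this conjecture for all antiprisms of polytopes.
We apply Karu's theorem only to the intervals of $P$, which are always
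polytopal.

We do not prove that $Z_P$ is unimodal, or that all coefficients of
$\gamma_P$ are nonnegative. The second statement would imply the first.
Its analogue is known for $Z$-polynomials of matroids \cite{FMSV}. For
flag simplicial spheres its analogue is Gal's conjecture \cite{Ga},
recently proved by Choi \cite{Ch}. Antiprisms are in general not
simplicial, so Choi's theorem does not cover them.

\subsection{}
Our proof uses two known identities. One is due to Kalai
\cite[Proposition 4.6]{Br}, and we read it as a differential equation for
$g$ in the incidence algebra. The other is Stanley's inversion formula
\cite{St2} relating a poset to its dual. Together they give an equation
\[2\,\partial_uZ=\mu Z+Z\mu,\]
where $\mu$ records only the middle coefficients of the $g$-polynomials
of intervals of odd length. Stanley's formula also supplies the initial
value at $u=0$, and we integrate from there. For simplicial spheres, Gal
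and Januszkiewicz \cite{GJ} used the derivative of the $h$-polynomial at
$-1$ in a similar way, to pass from vertex links to the whole sphere.

\subsection{Ideas for future work}
Two questions seem natural.

a) By Theorem \ref{main} the expansion of $\gamma_P(x)$ about $x=1/4$ has
nonnegative coefficients. Can the base point be moved to $x=0$?

b) In \S\ref{fan section} we identify $Z_P$ with the intersection
cohomology Poincar\'e polynomial of a complete fan. Is there a
Lefschetz operator for this fan which explains Corollary
\ref{consequences}(c) when the fan is not projective?

\subsection{}
Section 2 recalls what we need about incidence algebras and toric
$g$-polynomials. In Section 3 we derive the differential equation. We
solve it in Section 4 and deduce Theorem \ref{main} and Corollary
\ref{consequences}. Section 5 gives the geometric interpretation.

\section{Polynomials attached to Eulerian posets}

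\subsection{Conventions on incidence algebras}
Fix a finite graded poset $\Pi$ with a least and a greatest element. For
$x\le y$ let $r(x,y)$ be the length of the interval $[x,y]$; we write
just $r$ when the interval is understood. We assume that $\Pi$ is
Eulerian, so that
\[\sum_{x\le z\le y}(-1)^{r(x,z)}=0\qquad\text{for all }x<y.\]

The incidence algebra $\cI$ consists of all families $a=(a_{xy})_{x\le y}$
of elements of $\R[t,t^{-1}]$, with the product
\[(ab)_{xy}=\sum_{x\le z\le y}a_{xz}b_{zy}.\]
Because $r$ is additive, the formulas
\[\ol a_{xy}(t)=t^ra_{xy}(1/t),\qquad \hat a_{xy}(t)=(-1)^ra_{xy}(t)\]
define two commuting ring automorphisms of $\cI$, each of order two. Put
$\kappa_{xy}=(t-1)^r$. The Eulerian condition says that
$\kappa\hat\kappa=1$.

\subsection{The functions $g$, $f$ and $Z$}
Call $a\in\cI$ {\em small} if $a_{xx}=1$ for all $x$, and $a_{xy}$ is a
polynomial of degree less than $r/2$ whenever $x<y$. A product of small
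elements is small. The only small element with $\ol a=a$ is the identity.

There are unique small elements $g$ and $f$ such that
\[\ol g=g\kappa,\qquad \ol f=\kappa f;\]
see \cite{St2} or \cite[Theorem 2.2]{Pr}. The polynomial $g_{xy}$ is the
toric $g$-polynomial of $[x,y]$, and $f_{xy}$ is that of the dual
interval. Following \cite{Pr}, set
\[Z=\ol gf=g\kappa f=g\ol f.\]
The entries of $Z$ are polynomials, and $\ol Z=Z$. By uniqueness, $g$,
$f$ and $Z$ are multiplicative under direct products of posets.

The first statement of the next lemma is Stanley's inversion formula
\cite{St2}.

\begin{lemma}\label{inversion}
We have $g\hat f=\hat gf=1$. Consequently $Z_{xy}(-1)=0$ for all $x<y$.
\end{lemma}

\begin{proof}
The element $g\hat f$ is small, and
$\ol{g\hat f}=g\kappa\hat\kappa\hat f=g\hat f$. So $g\hat f=1$, and
applying $a\mapsto\hat a$ gives $\hat gf=1$. At $t=-1$ the elements
$\ol g$ and $\hat g$ agree. Hence $Z=\ol gf$ specializes there to the
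identity.
\end{proof}

\subsection{Polytopes}
The face lattice of a polytope $P$ of dimension $n-1$ is Eulerian of
length $n$. The entries of $g$ and $Z$ at the whole lattice are $g_P$ and
$Z_P$. Every interval of the lattice, and the dual of every interval, is
again the face lattice of a polytope. So the following theorem applies to
all the entries of $g$ and $f$.

\begin{thm}[Karu \cite{Ka}; Stanley \cite{St1} in the rational case]
\label{Karu}
The toric $g$-polynomial of a convex polytope has nonnegative
coefficients.
\end{thm}

\section{The differential equation}

\subsection{A derivation}
Define an $\R$-linear map $D\colon\cI\to\cI$ by
\[(Da)_{xy}=(1-t)\,a_{xy}'+r\,a_{xy}.\]

\begin{lemma}\label{derivation}
The map $D$ is a derivation. It commutes with $a\mapsto\hat a$, and it
satisfies
\[D\kappa=0,\qquad D\ol a=t^{-1}\,\ol{Da}.\]
\end{lemma}

\begin{proof}
The Leibniz rule follows from the additivity of $r$. The assertions about
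$\hat a$ and $\kappa$ are immediate. For the last one, fix an interval
and omit it from the notation. Then
\begin{align*}
D\ol a&=(1-t)\bigl(rt^{r-1}a(1/t)-t^{r-2}a'(1/t)\bigr)+rt^ra(1/t)\\
&=t^{r-1}\bigl(r\,a(1/t)+(1-1/t)\,a'(1/t)\bigr),
\end{align*}
which is $t^{-1}\ol{Da}$.
\end{proof}

\subsection{Kalai's identity}

\begin{defn}
If $r(x,y)=2k+1$, let $m_{xy}$ be $k+1$ times the coefficient of $t^k$ in
$g_{xy}$, and put $\mu_{xy}=m_{xy}t^k$. If $r(x,y)$ is even, put
$m_{xy}=\mu_{xy}=0$.
\end{defn}

Thus $m_{xy}=1$ when $y$ covers $x$. Taking coefficients in the first
equation below gives Kalai's identity \cite[Proposition 4.6]{Br}. We
include a proof which works directly for any Eulerian poset.

\begin{prop}\label{Kalai}
We have $Dg=\mu g$ and $Df=f\mu$.
\end{prop}

\begin{proof}
Let $\nu=(Dg)g^{-1}$. By Lemma \ref{derivation},
\[t^{-1}\ol\nu=(D\ol g)\,\ol g^{\,-1}
=(Dg)\,\kappa\,\kappa^{-1}g^{-1}=\nu.\]
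In other words,
\begin{equation}\label{symmetry}
\nu_{xy}(t)=t^{r-1}\nu_{xy}(1/t).
\end{equation}
Now $g^{-1}=\hat f$ is small and $(Dg)_{xx}=0$. So $\nu_{xx}=0$, and for
$x<y$ we have
\[\nu_{xy}=(Dg)_{xy}+\sum_{x<z<y}(Dg)_{xz}\hat f_{zy}.\]
The map $D$ does not raise degrees. The first term on the right therefore
has degree at most $(r-1)/2$, and each of the others has degree at most
$(r-2)/2$.

Comparing this with \eqref{symmetry}, we see that $\nu_{xy}=0$ if $r$ is
even. If $r=2k+1$, then $\nu_{xy}$ is the term of degree $k$ in
$(Dg)_{xy}$. Since $\deg g_{xy}\le k$, this is $r-k=k+1$ times the term
of degree $k$ in $g_{xy}$. Hence $\nu=\mu$.

For the second equation, differentiate $\hat f=g^{-1}$ to get
\[D\hat f=-g^{-1}(Dg)g^{-1}=-\hat f\mu.\]
Then apply $a\mapsto\hat a$ and use $\hat\mu=-\mu$.
\end{proof}

\begin{cor}\label{DZ}
We have $DZ=\mu Z+Z\mu$.
\end{cor}

\begin{proof}
Apply the Leibniz rule to $Z=g\kappa f$.
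\end{proof}

\subsection{A change of variables}
Grade the polynomial ring $\R[u,v]$ by giving $u$ weight $1$ and $v$
weight $2$. The substitution $u=1+t$, $v=-(1-t)^2$ sends the part of
weight $w$ to the space
\[W_w=\{p\in\R[t]\mid p(t)=t^wp(1/t)\}.\]
The images of the monomials $u^{w-2j}v^j$ vanish to different orders at
$t=1$, and their number is $\dim W_w$. So the substitution is an
isomorphism in each weight, and these isomorphisms respect products.

We use them to regard $Z_{xy}$ as an element of $\R[u,v]$ of weight $r$.
Since $4t=u^2+v$, we can likewise write
\[\mu_{xy}=m_{xy}\Bigl(\frac{u^2+v}4\Bigr)^k\qquad(r=2k+1),\]
which has weight $r-1$.

\begin{prop}\label{ODE}
In the incidence algebra with coefficients in $\R[u,v]$, the element $Z$
is the unique solution of
\[2\,\partial_uZ=\mu Z+Z\mu,\qquad Z|_{u=0}=1.\]
\end{prop}

\begin{proof}
Let $D_wp=(1-t)p'+wp$. We have $D_{w+w'}(pq)=(D_wp)q+p(D_{w'}q)$, and
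\[D_1(1+t)=2,\qquad D_2\bigl((1-t)^2\bigr)=0.\]
So $D_w$ maps $W_w$ to $W_{w-1}$, and it corresponds to $2\,\partial_u$.
The equation now follows from Corollary \ref{DZ}.

The polynomial $Z_{xy}(0,v)$ is a scalar multiple of a power of $v$. If
$x<y$ it vanishes at $v=-4$ by Lemma \ref{inversion}, so it is zero. This
gives the initial condition.

Finally, $\mu_{xx}=0$. The equation therefore determines each entry of a
solution from its entries on shorter intervals.
\end{proof}

\section{Positivity}

\subsection{A sum over chains}
A chain $C=(x=x_0<x_1<\dots<x_l=y)$ will be called {\em odd} if every
step has odd length, say $r(x_{i-1},x_i)=2k_i+1$. For such a chain put
\[m(C)=\prod_{i=1}^lm_{x_{i-1}x_i},\qquad k(C)=\sum_{i=1}^lk_i,\]
so that $r(x,y)=l+2k(C)$. For $u\ge0$ define
\[J_C(u,v)=\int_{u/2>s_1>\dots>s_l>-u/2}\
\prod_{i=1}^l\Bigl(s_i^2+\frac v4\Bigr)^{k_i}\,ds_1\cdots ds_l.\]
When $l=0$ we set $m(C)=J_C=1$.

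\begin{lemma}\label{integral}
The function $J_C$ is a linear combination of the monomials
$u^{r-2j}v^j$ with $0\le j\le k(C)$, and each of them has a positive
coefficient. If $C$ is a maximal chain of $[x,y]$, then $m(C)=1$ and
$J_C=u^r/r!$.
\end{lemma}

\begin{proof}
The substitution $s_i=uw_i$ gives
\[J_C=u^l\int_{1/2>w_1>\dots>w_l>-1/2}\
\prod_{i=1}^l\Bigl(u^2w_i^2+\frac v4\Bigr)^{k_i}\,dw_1\cdots dw_l.\]
Expand the product. For $0\le j\le k(C)$ the coefficient of
$u^{2k(C)-2j}v^j$ is a nonzero polynomial in $w_1^2,\dots,w_l^2$ with
nonnegative coefficients. Its integral is therefore positive. For a
maximal chain all the $k_i$ vanish, and the region of integration has
volume $1/r!$.
\end{proof}

\begin{thm}\label{chain formula}
For any interval $[x,y]$ of an Eulerian poset,
\[Z_{xy}=\sum_Cm(C)\,J_C(u,v),\]
where $C$ runs over the odd chains from $x$ to $y$.
\end{thm}

\begin{proof}
We check that the right-hand side satisfies the conditions of Proposition
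\ref{ODE}. The initial condition holds because $u^l$ divides $J_C$.

Suppose $l\ge1$. Let $C'$ be obtained from $C$ by removing $x_0$, and
$C''$ by removing $x_l$. The variable $u$ enters $J_C$ only through the
upper limit for $s_1$ and the lower limit for $s_l$. Hence
\[2\,\partial_uJ_C=\Bigl(\frac{u^2+v}4\Bigr)^{k_1}J_{C'}
+J_{C''}\Bigl(\frac{u^2+v}4\Bigr)^{k_l}.\]
Multiply by $m(C)=m_{x_0x_1}m(C')=m(C'')\,m_{x_{l-1}x_l}$ and sum over
$C$. The first terms add up to left multiplication by $\mu$, and the
second terms to right multiplication by $\mu$.
\end{proof}

\begin{ex}
Let $P$ be a polygon with $m$ sides, so $g_P=1+(m-3)t$. Its $2m$ maximal
chains contribute $mu^3/3$. The only other odd chain is $\emptyset<P$,
which contributes $2(m-3)(u^3/12+uv/4)$. The sum agrees with
\eqref{examples}.
\end{ex}

\subsection{The degree of $g$}
Assume now that $m_{xy}\ge0$ for all $x\le y$. Let $s(x,y)$ be the
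largest value of $k(C)$ over the odd chains from $x$ to $y$ with
$m(C)>0$. Such chains exist, since every maximal chain is one.

\begin{lemma}\label{degree}
The polynomial $g_{xy}$ has degree $s(x,y)$ and positive leading
coefficient.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $r>0$,
Proposition \ref{Kalai} gives
\[(1-t)g_{xy}'+r\,g_{xy}=\sum_{x<z\le y}\mu_{xz}\,g_{zy}.\]
By induction, every nonzero term on the right has positive leading
coefficient. So the sum has positive leading coefficient, and its degree
is
\[\max_{z\,:\,m_{xz}>0}\Bigl(\frac{r(x,z)-1}2+s(z,y)\Bigr)=s(x,y).\]
If the leading term of $g_{xy}$ is $at^e$, then $e<r$. The leading term
on the left is therefore $(r-e)at^e$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\Pi$ to be the face lattice of $P$. By Theorem \ref{Karu} all the
numbers $m(C)$ are nonnegative. Theorem \ref{chain formula} and Lemma
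\ref{integral} then show that every $c_j$ is nonnegative. They also show
that $c_j>0$ exactly when some odd chain from $\emptyset$ to $P$ has
$m(C)>0$ and $k(C)\ge j$. By Lemma \ref{degree} this happens exactly when
$j\le\deg g_P$. Each complete flag contributes $1/n!$ to $c_0$, so
$c_0\ge\Phi(P)/n!$. \qed

\begin{rmk}
The proof applies to any Eulerian poset in which all $m_{xy}$ are
nonnegative. Some such hypothesis is necessary. The face poset of a
polygon with two sides is Gorenstein*, but it has $g=1-t$ and
$Z=1+t+t^2+t^3$, which vanishes at $\pm\sqrt{-1}$.
\end{rmk}

\subsection{Proof of Corollary \ref{consequences}}
Put $q=e^{\sqrt{-1}\,\theta}$ and $t=q^2$. Then $u=2q\cos\theta$ and
$v=4q^2\sin^2\theta$. For $t\ne-1$, Theorem \ref{main} gives
\begin{equation}\label{circle}
\frac{Z_P(t)}{(1+t)^n}=\sum_{j=0}^sc_j\tan^{2j}\theta\ \ge\ c_0.
\end{equation}
The term of $Z_P$ which vanishes to the lowest order at $t=-1$ is
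$c_su^{n-2s}v^s$. This proves (a).

If $x=t/(1+t)^2$, then $v/u^2=4x-1$. Hence
\begin{equation}\label{gamma}
\gamma_P(x)=\sum_{j=0}^sc_j(4x-1)^j,
\end{equation}
which proves (b).

For (c) and (d), consider the real function
\[z(\theta)=q^{-n}Z_P(q^2)=\sum_{i=0}^nZ_i\cos(n-2i)\theta.\]
With the convention $Z_{-1}=0$, we have
\[z(\theta)\sin\theta=\sum_{i=0}^k(Z_i-Z_{i-1})\sin(n-2i+1)\theta,\]
and so
\begin{equation}\label{middle}
Z_k-Z_{k-1}=\frac2\pi\int_0^\pi z(\theta)\,\sin\theta\,
\sin(n-2k+1)\theta\ d\theta.
\end{equation}
By \eqref{circle}, for $\theta\ne\pi/2$ the number $z(\theta)$ is
$(2\cos\theta)^n$ times a factor which is at least $c_0$. The function
\[(2\cos\theta)^n\sin\theta\,\sin(n-2k+1)\theta\]
equals $(2\cos\theta)^n\sin^2\theta$ for even $n$, and
$(2\cos\theta)^{n+1}\sin^2\theta$ for odd $n$. In both cases it is
nonnegative. Thus \eqref{middle} is at least $c_0$ times its value for
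the polynomial $(1+t)^n$. This proves (c).

If $n=2k$ and $i\ne k$, then
\[Z_k-Z_i=\frac1\pi\int_0^\pi z(\theta)
\bigl(1-\cos(n-2i)\theta\bigr)\,d\theta.\]
The integrand is positive outside a finite set, which proves (d).

For (e), note first that $\gamma_P$ is positive on $[0,\infty)$. For
$x\ge1/4$ this follows from \eqref{gamma}. Any $x\in[0,1/4]$ equals
$t/(1+t)^2$ for some $t\in[0,1]$. There $Z_P(t)\ge Z_0=1$, because the
coefficients of $Z_P$ are nonnegative by Theorem \ref{Karu}.

The face lattice of a join is the product of the face lattices, and a
square has $\gamma$-polynomial $1+2x$. So the join of $P$ with $N$
squares has $\gamma$-polynomial $(1+2x)^N\gamma_P(x)$. P\'olya's theorem
\cite{Po} in one variable says that if a real polynomial $p(y)$ is
positive on $[0,\infty)$, then $(1+y)^Np(y)$ has nonnegative coefficients
for large $N$. Applying it with $y=2x$ proves (e). \qed

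\section{The antiprism fan}\label{fan section}

\subsection{Construction}
Let $\sig$ be the cone over $P$ in a Euclidean space $V$ of dimension
$n$. We identify the faces of $P$ with those of $\sig$. Let
\[\sig^\circ=\{y\in V\mid\langle x,y\rangle\le0\text{ for all }x\in\sig\}\]
be the polar cone. Its faces are the cones
$G^\diamond=\sig^\circ\cap G^\perp$. For faces $F\le G$ of $\sig$ put
\[\tau(F,G)=F+G^\diamond,\]
and let $\Sig_P$ be the collection of these cones. In optimization this
decomposition is known as the normal manifold of $\sig$ \cite{Ro}.

\begin{lemma}
The collection $\Sig_P$ is a complete fan. Its cones correspond to the
nonempty intervals of the face lattice of $P$, ordered by reverse
inclusion.
\end{lemma}

\begin{proof}
The spans of $F$ and $G^\diamond$ are orthogonal, so $\tau(F,G)$ is the
product of these two cones. Its faces are the cones $\tau(F',G')$ with
$F'\le F$ and $G\le G'$.

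Moreau's theorem \cite{Mo} says that every point of $V$ is uniquely a sum
$x+y$ with $x\in\sig$, $y\in\sig^\circ$ and $\langle x,y\rangle=0$.
Suppose $x$ is in the relative interior of $F$ and $y$ is in that of
$G^\diamond$. Then $\langle x,y\rangle=0$ if and only if $F\le G$. Hence
the relative interiors of the cones $\tau(F,G)$ partition $V$. Since the
collection is closed under taking faces, it is a complete fan.
\end{proof}

\subsection{Intersection cohomology}
By \cite{BBFK,BL,Ka}, the combinatorial intersection cohomology of a
complete fan $\Sig$ in $V$ satisfies
\[\sum_i\dim IH^{2i}(\Sig)\,t^i
=\sum_{\tau\in\Sig}(t-1)^{n-\dim\tau}g_\tau(t),\]
where $g_\tau$ is the toric $g$-polynomial of the face lattice of $\tau$.
The following is a geometric form of the main theorem of \cite{FR}, and
the computation is theirs.

\begin{prop}
We have $Z_i=\dim IH^{2i}(\Sig_P)$ for all $i$.
\end{prop}

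\begin{proof}
For $\tau=\tau(F,G)$ we have $n-\dim\tau=r(F,G)$. By multiplicativity,
$g_\tau=g_{\emptyset F}f_{GP}$. So the sum above is the entry of
$g\kappa f=Z$ at $[\emptyset,P]$.
\end{proof}

If $\Sig_P$ is projective, it is the face fan of a convex realization of
the antiprism of $P$. For the polytope of \cite{Do} it is therefore not
projective. Corollary \ref{consequences}(c) shows that the middle
Lefschetz inequality
\[\dim IH^{2k-2}(\Sig_P)<\dim IH^{2k}(\Sig_P),\qquad k=\lfloor n/2\rfloor,\]
holds for this fan as well.

\end{document}
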